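\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remar}[theo]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\K}{K\"{a}hler}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{On metrics with infinitely many balanced multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a balanced metric on a compact complex
manifold $M$ is homogeneous if infinitely many of its multiples are balanced.
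We show that in this situation all the multiples are balanced and $M$ is
rational, with big tangent bundle. We prove the conjecture, for every
polarization, for toric manifolds of any dimension and for surfaces. If the
polarization is proportional to $c_1(M)$ we prove, in any dimension and with no
symmetry assumption, that $M$ is Fano with nef tangent bundle. For these
polarizations the conjecture therefore follows from that of Campana and
Peternell, and it holds in dimension $\leq 5$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Tian \cite{ti}, Zelditch \cite{ze} and Lu \cite{lu}, the
distortion function of a large multiple of a polarized \K\ metric is constant
to leading order. The metrics for which this function is exactly constant are
the balanced metrics of Donaldson \cite{do}. This property is usually lost
under rescaling, and the only known compact examples in which it survives
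infinitely many rescalings are homogeneous.

To be precise, let $L$ be a positive line bundle over a connected compact
complex manifold $M$ of dimension $n\geq 1$. As in \cite{alz}, we write $\B(L)$
for the set of balanced metrics polarized by some positive power of $L$, and
for $g_B\in\B(L)$ we write $\B_{g_B}$ for the set of those multiples $mg_B$,
$m=1,2,\dots$, which are balanced. Arezzo, Loi and Zuddas \cite{alz} proposed
the following

\medskip\noindent
{\bf Conjecture:} If $\B_{g_B}$ is infinite, then $(M,g_B)$ is a homogeneous
\K\ manifold.
\medskip

They verified it for curves, for \K--Einstein classes of non-positive scalar
curvature, for certain blow-ups with small exceptional divisors and
\cite[Theorem 1.2]{alz} for anticanonically polarized toric \K--Einstein
manifolds of dimension $\leq 4$. Later progress has come from the study of
projectively induced \K--Einstein metrics. After work of Manno--Salis \cite{ms}
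and Di Scala--Sombra \cite{ds}, Huang \cite{hu} classified these metrics on
toric manifolds of any dimension, and Caib\u{a}r--Loi \cite{cl} did so on
surfaces. This settles the Conjecture for toric manifolds and for surfaces when
$c_1(M)$ is proportional to $c_1(L)$.

Here we use the balanced condition itself. Our first result needs no hypothesis
on $M$ or $L$.

\begin{theo}\label{main1}
Let $g_B\in\B(L)$ and assume that $\B_{g_B}$ is infinite. Then:
\begin{enumerate}
\item $mg_B$ is balanced for every $m\geq 1$;
\item every point of $M$ has an affine neighbourhood diffeomorphic to
$\R^{2n}$;
\item $M$ is rational and its tangent bundle $T_M$ is big;
\item all the roots of the Hilbert polynomial of $L$ are negative rational
numbers.
\end{enumerate}
\end{theo}

Our main theorem concerns the polarizations considered in \cite{hu} and
\cite{cl}, on an arbitrary manifold.

\begin{theo}\label{main2}
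Assume that $c_1(M)$ is a real multiple of $c_1(L)$, as happens if $L=K_M^{-1}$
or $b_2(M)=1$. If $\B_{g_B}$ is infinite for some $g_B\in\B(L)$, then $M$ is a
Fano manifold with nef tangent bundle.
\end{theo}

Campana and Peternell \cite{cp} conjectured that a Fano manifold with nef
tangent bundle is rational homogeneous. This is known if $b_2(M)>n-5$, in
particular if $n\leq 5$ (see \cite{ka1}, \cite{ka2} and the references there),
for horospherical manifolds \cite{li}, and for complete intersections in
projective space \cite{pa}.

\begin{corol}\label{cor}
Assume that $c_1(M)$ is a real multiple of $c_1(L)$. Then the Conjecture is
true if $n\leq 5$, more generally if $b_2(M)>n-5$, if $M$ is horospherical, or
if $M$ is a complete intersection in projective space.
\end{corol}

The preprint \cite{oa} announces the Campana--Peternell conjecture for $n=6$,
which would add this dimension to the list. In the next two results the
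polarization is arbitrary, so the Einstein equation is not available. The first
one confirms an expectation of Loi and Zuddas \cite{lz}.

\begin{theo}\label{main3}
Let $L$ be any polarization of a toric manifold $M$ of any dimension. There
exists $g_B\in\B(L)$ with $\B_{g_B}$ infinite if and only if $M$ is a product
of one or more projective spaces. Every such $g_B$ is homogeneous.
\end{theo}

\begin{theo}\label{main4}
Let $L$ be any polarization of a surface $M$. If $\B_{g_B}$ is infinite for
some $g_B\in\B(L)$, then $M$ is $\C P^2$ or $\C P^1\times\C P^1$, and $g_B$ is
homogeneous.
\end{theo}

We do not prove the Conjecture in full. Remark \ref{last} says what is missing.

The paper proceeds as follows. In Section \ref{sec2} we turn the hypothesis
into a mean value formula and deduce that Calabi's diastasis has only one
critical point. Sections \ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6}
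contain the proofs of Theorems \ref{main1}, \ref{main2}, \ref{main3} and
\ref{main4} respectively. The last two do not depend on Section \ref{sec4}.

\section{Balanced metrics and the diastasis function}\label{sec2}

Let $g$ be a \K\ metric whose \K\ form $\omega$ is the curvature of a hermitian
metric $h$ on $L$, and let $\mu$ be the probability measure proportional to
$\omega^n$. The distortion function $T_{mg}$ is the sum of the pointwise
squared norms of an $L^2$-orthonormal basis of $H^0(L^m)$, and $mg$ is
{\em balanced} if $T_{mg}$ is constant. Replacing $L$ by a power, we can work
from now on under the following

\begin{assumption}\label{ass}
$g=g_B$ is polarized by $L$ and balanced, and $\B_g$ is infinite.
\end{assumption}

By \cite[Lemma 2.3]{alz}, the coefficients of the Tian--Yau--Zelditch (TYZ)
expansion $T_{mg}\sim\sum a_jm^{n-j}$ are then constant. They are universal
polynomials in the curvature and its covariant derivatives, and $a_1$ is half
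the scalar curvature \cite{lu}. So $g$ has constant scalar curvature, and by
Calabi's theorem \cite{ca2} it is invariant under a maximal compact subgroup of
$\Aut^0(M)$. On a rational homogeneous manifold such a subgroup is transitive.
Hence
\begin{equation}\label{hom}
\text{if $M$ is rational homogeneous, then $g$ is homogeneous.}
\end{equation}

Let $s_0,\dots,s_N$ be an orthonormal basis of $H^0(L)$ and let $\bar M$ be the
conjugate manifold. The kernel
$$\rho(x,\bar y)=\sum_a s_a(x)\overline{s_a(y)}$$
is a holomorphic section of $L\boxtimes\bar L$ over $M\times\bar M$. Since $g$
is balanced, $h$ is a constant multiple of $1/\rho(x,\bar x)$. For $x\in M$ let
$D_x$ be the divisor of $\rho(\cdot,\bar x)$ and put
$$U_x=M\setminus D_x,\qquad
\psi_x(y)=\frac{|\rho(y,\bar x)|^2}{\rho(x,\bar x)\rho(y,\bar y)}\in[0,1],
\qquad \phi_x=-\log\psi_x .$$
Thus $\psi$ is the two-point function of Cahen, Gutt and Rawnsley \cite{cgr}
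and $\phi_x$ is Calabi's diastasis \cite{ca1}. The latter is an exhaustion of
$U_x$ with a nondegenerate minimum at $x$. The variety $U_x$ is affine, and its
ring $\OO(U_x)$ of regular functions consists of the quotients
$\sigma/\rho(\cdot,\bar x)^m$ with $\sigma\in H^0(L^m)$, $m\geq 0$.

A holomorphic section over $M\times\bar M$ is determined by its restriction to
the diagonal. So $mg$ is balanced if and only if the reproducing kernel of
$H^0(L^m)$ is a constant multiple $c_m\rho^m$ of $\rho^m$, that is
\begin{equation}\label{repr}
\sigma(x)=c_m\int_M\sigma(y)\frac{\rho(x,\bar y)^m}{\rho(y,\bar y)^m}\,d\mu(y),
\qquad \sigma\in H^0(L^m),\ x\in M.
\end{equation}
In this case $c_m=\dim H^0(L^m)$, which for large $m$ is the value $P(m)$ of
the Hilbert polynomial of $L$. Taking a balanced multiple for which $L^m$ is
very ample, we also see that $\psi_x(y)<1$ for $y\neq x$.

The rest of the paper relies on the following two lemmata.

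\begin{lemma}\label{mean}
Let $x\in M$, $f\in\OO(U_x)$, and let $s\geq 0$ be a real number such that
$f\psi_x^s$ is bounded. Then $P(s)>0$ and
$$\int_M f\,\psi_x^s\,d\mu=\frac{f(x)}{P(s)} .$$
\end{lemma}

\begin{proof}
For $t\geq 0$ put $u_f(t)=\int_{\{\phi_x\leq t\}}f\,d\mu$. This is a continuous
function of at most exponential growth, and for large $s$
$$\int_Mf\psi_x^s\,d\mu=s\int_0^\infty e^{-st}u_f(t)\,dt .$$
Let $v$ be the exponential polynomial whose Laplace transform is $1/(sP(s))$,
and let $d$ be the real or the imaginary part of $u_f-f(x)v$. Applying
(\ref{repr}) to $\sigma=f\rho(\cdot,\bar x)^m$ we find
\begin{equation}\label{lap}
\int_0^\infty e^{-mt}d(t)\,dt=0\qquad\text{for infinitely many $m$.}
\end{equation}

By \cite{clr}, the integral of a semialgebraic function over a semialgebraic
family of sets is, as a function of the parameter, definable in the structure
$\R_{\mathrm{an},\exp}$, which is o-minimal \cite{dmm}. This applies to the
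sets $\{\psi_x\geq\tau\}$, hence to $u_f$. As $v$ is analytic, the zero set of
$d$ in a compact interval is a finite union of points and intervals.

Suppose that $d\not\equiv0$ and let $t_0=\inf\{t\mid d(t)\neq0\}$. Then $d$ has
no zeros in some interval $(t_0,t_0+2\e]$. This interval contributes at least
$ce^{-m(t_0+\e)}$ in absolute value to (\ref{lap}), with $c>0$, and the rest
contributes $O(e^{-m(t_0+2\e)})$. This is a contradiction.

Hence $u_f=f(x)v$, and in particular $u_1=v$. So the image of the measure $f\mu$
under $\phi_x$ is $f(x)$ times the image of $\mu$, and
$\int f\psi_x^s\,d\mu=f(x)\int\psi_x^s\,d\mu$. Finally,
$P(s)\int\psi_x^s\,d\mu=1$ holds for large $s$, hence for all $s\geq0$ by
analyticity and continuity.
\end{proof}

The gain over (\ref{repr}) is that $f$ may have twice as many poles. This is
what we use next.

\begin{lemma}\label{crit}
The only critical point of $\phi_x$ in $U_x$ is $x$.
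\end{lemma}

\begin{proof}
Suppose that $p\neq x$ is a critical point. Let $f\in\OO(U_x)$ be the multiple
of $\rho(\cdot,\bar p)^2/\rho(\cdot,\bar x)^2$ such that $f(p)=1/\psi_x(p)$.
Then $|f|=\psi_p/\psi_x$. Thus $p$ is a critical point of $|f|$, and therefore
of the holomorphic function $f$. The function $G=f\psi_x$ satisfies
$$|G|=\psi_p,\qquad G(p)=1,\qquad dG(p)=0 .$$
So $|G|$ is bounded away from $1$ outside any neighbourhood of $p$, and $p$ is
a critical point of $-\log G$ at which the Hessian has positive definite real
part. By Laplace's method $m^n\int G^md\mu$ converges to a nonzero Gaussian
integral as $m\to\infty$. But Lemma \ref{mean} gives
$\int G^md\mu=f(x)^m/P(m)$, which decays exponentially because
$|f(x)|=\psi_p(x)<1$.
\end{proof}

\section{The proof of Theorem \ref{main1}}\label{sec3}

By Lemma \ref{crit} and Morse theory, $U_x$ is diffeomorphic to $\R^{2n}$.
Consequently $M$ is simply connected. Moreover the units of $\OO(U_x)$ are
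constant, because a nonconstant unit has nonzero winding number around some
component of $D_x$.

Let $X=\{\rho\neq0\}\subset M\times\bar M$. It is an affine variety containing
the diagonal $\Delta$. Let $Z\to M$ be the bundle of $1$-jets of nonvanishing
local sections $\sigma$ of $L$, taken up to constant factors. It is an affine
bundle modelled on $T^*M$, called the canonical extension in \cite{gw}. Given a
frame of $L$ and coordinates $z$ on $M$, its fibres have coordinates
$\xi=\del_z\log\sigma$. Consider the morphism
$$\Phi:X\to Z,\qquad \Phi(x,\bar y)=\bigl(x,\ \del_z\log\rho(x,\bar y)\bigr).$$
For fixed $x$ it is a system of Bochner coordinates on $\bar M$. If $w$ denotes
local coordinates on $\bar M$, the Jacobian of $\Phi$ is
$$J=\det\bigl(\del_{z_i}\del_{w_j}\log\rho\bigr).$$
This is a regular section of $K_M\boxtimes K_{\bar M}$ over $X$. It has no
zeros on $\Delta$, where it is a multiple of the volume form.

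\begin{prop}\label{bir}
The morphism $\Phi$ maps $\{J\neq0\}$ isomorphically onto $\{F\neq0\}$, for
some $F\in\OO(Z)$. If $J$ has no zeros on $X$, then $\Phi$ is an isomorphism.
\end{prop}

\begin{proof}
If $\Phi(x,\bar y)=\Phi(x,\bar x)$ then $x$ is a critical point of $\phi_y$, so
$y=x$ by Lemma \ref{crit}. Thus each point of $\Phi(\Delta)$ has exactly one
preimage. Along $\Delta$ the map $\Phi$ is a local biholomorphism, so
$\Phi(\Delta)$ is totally real of maximal dimension, hence Zariski dense in
$Z$. It follows that $\Phi$ has degree one.

By Zariski's main theorem $\Phi$ is an open immersion on $\{J\neq0\}$. This set
is affine, so the complement of its image is a divisor $S$, possibly empty. The
line bundle $\OO_Z(S)$ is the pull-back of a line bundle on $M$. The latter is
topologically trivial, because $S$ misses the smooth section $\Phi(\Delta)$,
and so it is trivial, because $M$ is simply connected. Hence $S=\{F=0\}$ with
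$F\in\OO(Z)$.

If $J$ has no zeros, then $F\circ\Phi$ is a unit on $X$. It is constant on the
sets $U_y\times\{\bar y\}$ and $\{x\}\times\bar U_x$. So it is constant and $S$
is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{mean}, with $s=m$ and $f=\sigma/\rho(\cdot,\bar x)^m$, gives
(\ref{repr}) with $c_m=P(m)$ for every $m\geq1$. This proves (1), and (2) was
observed above.

By Proposition \ref{bir}, $\bar U_x$ is birational to the fibre
$Z_x\cong\C^n$, so $M$ is rational. Moreover $\OO(Z)[1/F]$ is the coordinate
ring of an affine variety of dimension $2n$, so $\OO(Z)$ contains $2n$
algebraically independent functions. Hence the functions of degree $\leq k$
along the fibres form a space of dimension at least $ck^{2n}$, with $c>0$.
Taking leading terms, this dimension is at most
$\sum_{j\leq k}\dim H^0(S^jT_M)$. Thus $T_M$ is big (compare \cite{gw}).

Finally, locally $\psi_x$ is the squared modulus of a holomorphic function
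times a positive function. By resolution of singularities \cite{at},
$\int\psi_x^s\,d\mu$ extends meromorphically in $s$ with negative rational
poles. Since it equals $1/P(s)$, (4) follows.
\end{proof}

\section{The \K--Einstein case}\label{sec4}

The Einstein equation is used only in the following lemma.

\begin{lemma}\label{ke}
If $c_1(M)=rc_1(L)$ with $r\in\R$, then $J$ has no zeros on $X$.
\end{lemma}

\begin{proof}
The Ricci form is harmonic, as the scalar curvature is constant, so $g$ is
Einstein. Hence $\del_{z_i}\del_{w_j}(\log J+r\log\rho)=0$ on $\Delta$, and
therefore everywhere. In particular $\del_{z_i}\del_{w_j}\log J$ has no poles
on $X$. Let $q$ be a local equation of an irreducible component of $\{J=0\}$.
The absence of a double pole means that $\del_{z_i}q\,\del_{w_j}q=0$ on this
component for all $i,j$. So its closure is $A\times\bar M$ or $M\times\bar A$
for a hypersurface $A\subset M$. But then it meets $\Delta$, which is
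impossible.
\end{proof}

{\em Until the end of the proof of Corollary \ref{gen} we assume that $\Phi$ is
an isomorphism.} In particular $Z$ is affine. H\"oring and Peternell \cite{hp}
conjecture that this alone forces $T_M$ to be nef. We use (\ref{repr}) once
more, to produce many global differential operators on $M$, and we obtain
nefness from these by reduction modulo $p$.

Each $U_x$ is now isomorphic to $\C^n$. Fix one of these sets, $V=U_{x_0}$,
with coordinates $z$, and trivialize $L$ on it by $\rho(\cdot,\bar x_0)$. Put
$X_V=X\cap(V\times\bar M)$. The conjugate charts $V'\cong\C^n$ cover $\bar M$.
Given one of them, with coordinates $w$, the kernel $\rho$ is a polynomial on
$V\times V'$. Let $\Sigma\subset V\times V'\times\C^{2n+1}$ be the closure of
$$\{(z,w,\xi,\eta,s)\mid\rho\neq0,\ \ \xi=s\,\del_z\log\rho,\ \
\eta=s\,\del_w\log\rho\}.$$
It is irreducible of dimension $2n+1$. The next lemma is an equisingularity
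statement for the divisors $D_y$, in the spirit of \cite{bmm}.

\begin{lemma}\label{int}
The functions $\eta_j$ on $\Sigma$ are integral over the ring generated by
$z,w,\xi,s$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the normalization of the closure of the image of $\Sigma$ in
the space of $(z,w,\xi,s)$. We have to show that $\eta$ has no poles on
$\Sigma'$. The set $\{\rho\neq0,\ \xi=\del_z\log\rho\}$ is closed in
$V\times\bar M\times\C^n$, since it is the graph of the morphism
$(z,\xi)\mapsto w$ given by $\Phi^{-1}$. So on $\Sigma'\cap\{s\neq0\}$ we have
$\rho\neq0$, and $\eta$ is regular there.

Let $E\subset\{s=0\}$ be a prime divisor of $\Sigma'$. At a general point of
$E$ the $1$-form
$$s\,d\log\rho=\xi\cdot dz+\eta\cdot dw$$
is regular, and its pull-back to $E$ is zero. Hence $\beta=\eta\cdot dw$ is
regular there and $\beta|_E=-\xi\cdot dz|_E$. If $E$ dominates $V'$, then the
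$dw_j$ are independent at such a point, so $\eta$ is regular along $E$.

Suppose that $E$ does not dominate $V'$. The valuation of $E$ then restricts to
a divisorial valuation of $\C(V')$. So $E$ dominates a divisor $E'$ on a smooth
birational model of $V'$ (see \cite[Lemma 2.45]{km}). At general points of $E$
and $E'$ we can choose analytic coordinates $(t_1,\dots,t_{2n+1})$ on $\Sigma'$,
with $E=\{t_1=0\}$, in which the map to this model is $(t_1^e,t_2,\dots,t_n)$.
Then $\beta$ is a combination of $dt_1,\dots,dt_n$, and the coefficients are
holomorphic because $\beta$ is regular. Thus $\xi\cdot dz$ vanishes on the
general fibre of $E\to E'$. This fibre has dimension $n+1$, and it maps
finitely to the space of $(z,\xi)$, since $w$ and $s$ are constant on it. We
get an isotropic subvariety of dimension $n+1$ in $T^*\C^n$, which is absurd.
\end{proof}

Let $\DD=\C(s)\langle z,\del_z\rangle$ be the Weyl algebra over the field
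$\C(s)$, and let $\KK$ be its skew field of fractions. For a line bundle $H$ on
$\bar M$ put
$$N_H(s)=\bigl(H^0(X_V,H)\otimes\C(s)\bigr)\rho^s .$$
Here $H^0$ denotes regular sections, $\rho^s$ is a formal symbol, and $\DD$
acts by
$\del_{z_i}(u\rho^s)=(\del_{z_i}u+su\,\del_{z_i}\log\rho)\rho^s$.
We omit $H$ when it is trivial. The modules $N_H(\pm s+j)$ are obtained by
substitution, and the following lemma holds for them too.

\begin{lemma}\label{fin}
$N_H(s)$ is a finitely generated torsion-free $\DD$-module of rank one.
\end{lemma}

\begin{proof}
Let $Q=\sum q_{l\alpha}(z)s^l\del_z^\alpha\neq0$, let $k$ be the largest value
of $l+|\alpha|$ which occurs, and let $u\neq0$ be polynomial in $s$. The
leading coefficient in $s$ of $\rho^{-s}Q(u\rho^s)$ is that of $u$ multiplied
by $\sum_{l+|\alpha|=k}q_{l\alpha}(z)(\del_z\log\rho)^\alpha$. This is nonzero
because $\Phi$ is dominant. So there is no torsion.

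On $V\times\bar M$ let $\mathcal N_k$ be the $\OO$-module spanned by the
$\rho^{-s}s^l\del_z^\alpha\del_w^\beta\rho^s$ with $l+|\alpha|+|\beta|\leq k$.
It does not depend on the coordinates $w$ or on the frame of $\bar L$. Put
$\mathcal N=\bigcup\mathcal N_k$. On $V\times V'$, $\gr\mathcal N$ is a cyclic
$\OO[\xi,\eta,s]$-module. Kashiwara \cite[\S5]{kas} proved that, for any
holomorphic $f$, the characteristic variety of $\mathcal D[s]f^s$ is the
closure of the set of covectors $s\,d\log f$. Applied to $f=t\rho$, with a new
variable $t\in\C^*$ so that $s=t\del_t$, this says that $\gr\mathcal N$ is
supported on $\Sigma$.

By Lemma \ref{int}, $\gr\mathcal N$ is therefore coherent over $\OO[\xi,s]$. As
$\bar M$ is projective, $G=H^0(\gr\mathcal N\otimes H)$ is a finitely generated
$\C[z,\xi,s]$-module. Over $s\neq0$ the support of $\gr\mathcal N$ lies in
$\{\rho\neq0\}$, where $\mathcal N=\OO[s]$ is filtered by the degree in $s$. So
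over $s\neq0$ it is the structure sheaf of
$X_V\times\C^*\cong V\times\C^n\times\C^*$, and $G$ has rank one.

Now $N_0=H^0(\mathcal N\otimes H)\rho^s$ satisfies $\gr N_0\subset G$. Hence
$N_0$ is finitely generated, of rank at most one, over
$\C[s]\langle z,\del_z\rangle$. By Bernstein's functional equation
$b(s)\rho^{s-1}\in\mathcal D[s]\rho^s$, where $b\neq0$ is a polynomial
\cite{be}, every $\rho^{-j}$ is locally a section of
$\mathcal N\otimes_{\C[s]}\C(s)$. Thus $N_H(s)=N_0\otimes_{\C[s]}\C(s)$.
\end{proof}

The next proposition expresses the fact that Toeplitz operators with
antiholomorphic symbol are differential operators.

\begin{prop}\label{toep}
For every $j\geq0$ and $\bar t\in H^0(\bar M,\bar L^j)$ there is a unique
$T_{\bar t}\in\DD$ such that $T_{\bar t}\,\rho^{s+j}=\bar t\,\rho^s$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{fin}. Let $\mathcal E_j$ be the space of
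algebraic differential operators on the complement of the zero section in
$\bar L^{-1}$ which raise the degree of homogeneity by $j$. An element
$E\in\mathcal E_j$ acts from $\bar L^s$ to $\bar L^{s+j}$, and in a chart it is
a differential operator in $w$ depending polynomially on $s$. It gives a
$\DD$-linear map $N(s)\to N(s+j)$. Its transpose $E^t$ acts from
$K_{\bar M}\otimes\bar L^{-s-j}$ to $K_{\bar M}\otimes\bar L^{-s}$, so that
$E^t(J\rho^{-s-j})\in N_{K_{\bar M}}(-s)$. By Lemma \ref{fin} there are unique
$A_E,B_E\in\KK$ with
$$E\rho^s=A_E\,\rho^{s+j},\qquad E^t(J\rho^{-s-j})=B_E\,(J\rho^{-s}).$$

{\em Step 1.} Extend transposition from $\DD$ to $\KK$. We claim that
\begin{equation}\label{transp}
A_E=\frac{P(s+j)}{P(s)}\,B_E^t .
\end{equation}
Write $A_E=Q_1^{-1}Q_2$ and $B_E=Q_3^{-1}Q_4$, with $Q_i\in\DD$ polynomial in
$s$. On $V$ we have $d\mu=J(y,\bar y)\,d\lambda$, where $\lambda$ is a multiple
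of Lebesgue measure. For a polynomial $f$ and large $m$, (\ref{repr}) reads
$$f(z)=P(m)\int_{\C^n}f(y)\,\rho(z,\bar y)^m\,(J\rho^{-m})(y,\bar y)\,
d\lambda(y).$$
We have $\rho(y,\bar y)\geq c(1+|y|)^\delta$ with $c,\delta>0$, because the
coordinates belong to $\OO(U_{x_0})$. Also
$|\rho(z,\bar y)|^2\leq\rho(z,\bar z)\rho(y,\bar y)$. So for large $m$ we can
differentiate under the integral and integrate by parts any fixed number of
times. Set $s=m$ and let $Q_1,Q_2$ act on $z$, let $Q_3,Q_4$ act on $y$, and
let $E$ act on $\bar y$. Then
\begin{align*}
\frac{Q_1Q_4^tf(z)}{P(m)}
&=\int f\cdot Q_1\rho(z,\bar y)^m\cdot Q_4(J\rho^{-m})\,d\lambda\\
&=\int f\cdot Q_1\rho(z,\bar y)^m\cdot Q_3E^t(J\rho^{-m-j})\,d\lambda\\
&=\int Q_3^tf\cdot Q_1E\rho(z,\bar y)^m\cdot J\rho^{-m-j}\,d\lambda\\
&=\int Q_3^tf\cdot Q_2\rho(z,\bar y)^{m+j}\cdot J\rho^{-m-j}\,d\lambda
=\frac{Q_2Q_3^tf(z)}{P(m+j)} .
\end{align*}
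The two ends are rational in $m$ and $f$ is arbitrary. Hence
$P(s+j)Q_1Q_4^t=P(s)Q_2Q_3^t$, which is (\ref{transp}).

{\em Step 2.} Since $N_{K_{\bar M}}(-s)$ is finitely generated, there is a
nonzero $R\in\DD$ such that $B_ER\in\DD$ for all $j$ and all $E$. By
(\ref{transp}), $R^tA_E\in\DD$. Therefore the $\C(s)$-vector space
$$I=\{u\in\OO(X_V)\otimes\C(s)\mid E(u\rho^s)\in\DD\rho^{s+j}
\text{ for all } j\geq0,\ E\in\mathcal E_j\}$$
contains the nonzero element $\rho^{-s}R^t\rho^s$. It is enough to prove that
$1\in I$, for we can then take $E=\bar t$.

{\em Step 3.} Let $u\in I$. Directly from the definition we have:
\begin{itemize}
\item[(a)] $\rho^{-s}Q(u\rho^s)\in I$ for all $Q\in\DD$;
\item[(b)] if $E\in\mathcal E_i$ and $E(u\rho^s)=u'(s)\rho^{s+i}$, then
$u'(s-i)\in I$.
\end{itemize}
In particular $f(z)\,\bar t\rho^{-i}u(s-i)\in I$ for every polynomial $f$ and
every $\bar t\in H^0(\bar L^i)$. Since $\rho=\sum s_a\bar s_a$, we get
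$u(s-1)\in I$. If $u$ is polynomial in $s$, taking finite differences shows
that all its coefficients lie in $I$. Thus $I=I_0\otimes\C(s)$ with
$0\neq I_0\subset\OO(X_V)$. The functions $f(z)\bar t\rho^{-i}$ span
$\OO(X_V)$, so $I_0$ is an ideal.

By (a), $I_0$ is stable under the $\del_{z_k}$. By (b) it is stable under
$\rho^{-i}v$, whenever $v\in H^0(T_{\bar M}\otimes\bar L^i)$ is induced by a
vector field in $\mathcal E_i$. As $\bar L$ is ample, for large $i$ these
derivations together span every tangent space of $X_V$. A nonzero ideal stable
under them has no zeros. Hence $1\in I_0$.
\end{proof}

For flag manifolds the following consequence is classical, and the splitting in
its proof is the analogue of the one used by Beilinson and Bernstein \cite{bb}.

\begin{corol}\label{gen}
For large $m$ there are global differential operators $Q_1,\dots,Q_l$ on $L^m$
such that every local operator of order $\leq 1$ on $L^m$ is locally of the form
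$\sum f_iQ_i$, with $f_i$ regular functions.
\end{corol}

\begin{proof}
Choose $j$ such that $T_M\otimes L^j$ is globally generated and $H^1(L^j)=0$,
and write $\rho^j=\sum t_a\bar t_a$ with $t_a\in H^0(L^j)$. Cover $M$ by
finitely many charts $V$. The argument for the absence of torsion in Lemma
\ref{fin} also applies to operators with rational coefficients. So the
operators $T_{\bar t_a}$ of the various charts agree on the overlaps, as
operators from $L^{s+j}$ to $L^s$, and $\sum t_aT_{\bar t_a}=1$. Specialize $s$
to a large integer $m$.

The bundle of operators of order $\leq1$ from $L^m$ to $L^{m+j}$ is an
extension of $T_M\otimes L^j$ by $L^j$, so it is globally generated. Each of
its global sections $Q$ equals $\sum t_a\,(T_{\bar t_a}Q)$, and the
$T_{\bar t_a}Q$ are global operators on $L^m$. It remains to divide by a local
frame of $L^j$.
\end{proof}

The last ingredient does not involve metrics.

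\begin{prop}\label{nef}
Let $H$ be a line bundle on a complex projective manifold $M$. Suppose that
there are global differential operators $Q_1,\dots,Q_l$ on $H$ such that
$\sum\OO_MQ_i$ contains all the operators of order $\leq1$. Then $T_M$ is nef.
\end{prop}

\begin{proof}
Otherwise there are a smooth connected projective curve $C$, a morphism
$\gamma:C\to M$ and a line subbundle of positive degree in $\gamma^*T^*M$.
After replacing $C$ by a finite cover, this subbundle has a nonzero section
$\alpha$. Choose $c_0,c_1\in C$ with $\alpha(c_0)=0$ and $\alpha(c_1)\neq0$,
and put $x=\gamma(c_1)$. Near $x$ choose \'etale coordinates and a frame of
$H$, and write $\del_k=\sum f_{ki}Q_i$.

These finitely many data are defined over a finitely generated ring. So we can
specialize them, keeping the stated properties, to an algebraically closed
field $\Bbbk$ of characteristic $p>0$. The $Q_i$ become global sections of the
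sheaf $\mathcal D$ of crystalline differential operators on $H$, which is
locally generated by the functions and the $\del_k$, without divided powers.
Let $A$ be the $\Bbbk$-algebra generated by the $Q_i$. The space $\OO_xA$
contains $1$ and is stable under left multiplication by the $\del_k$. Hence
\begin{equation}\label{OA}
\mathcal D_x=\OO_xA .
\end{equation}

Denote Frobenius twists by a prime. By \cite[\S1.3 and \S2.2]{bmr}, the centre
of $\mathcal D$ is the sheaf of functions on $T^*M'$, and $\mathcal D$ is
locally free of rank $p^{2n}$ over it. (The twist by $H$ does not affect this,
since the transition automorphisms are inner.) Consider
$$C'\times\mathbb A^1\to T^*M',\qquad(c,t)\mapsto t\,\alpha'(c).$$
Every global function on $T^*M'$ pulls back to a constant. Indeed the pull-back
does not depend on $c$, and for $c=c_0$ it does not depend on $t$.

Let $B$ be the fibre of $\mathcal D$ at the $\Bbbk(t)$-point $t\alpha'(c_1)$.
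It is a finite-dimensional $\Bbbk(t)$-algebra, with a homomorphism
$\mathcal D_x\to B$. For $Q\in A$, the coefficients of the characteristic
polynomial of left multiplication by $Q$ on $\mathcal D$ are global functions
on $T^*M'$. So the image of $Q$ in $B$ is algebraic over $\Bbbk$. The image of
$A$ is thus a finitely generated algebraic $\Bbbk$-algebra which satisfies a
polynomial identity. By Kaplansky's theorem \cite[Chapter 6]{he}, such an
algebra is finite-dimensional.

The image of $\OO_x$ in $B$ is also finite-dimensional over $\Bbbk$, because
the $p$-th powers of the elements of the maximal ideal map to zero. By
(\ref{OA}) the same holds for the image of $\mathcal D_x$. But this image is an
algebra containing $t$, which is the value of a suitable fibrewise linear
function in the centre. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{cor}]
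By Lemma \ref{ke} and Proposition \ref{bir}, $\Phi$ is an isomorphism. By
Corollary \ref{gen} and Proposition \ref{nef}, $T_M$ is nef. As $M$ is
rational, $K_M$ is not nef, so $r>0$ and $M$ is Fano. The corollary follows
from the results quoted before its statement and from (\ref{hom}).
\end{proof}

\section{Toric manifolds with an arbitrary polarization}\label{sec5}

Let $M$ be toric. Maximal compact subgroups of $\Aut^0(M)$ are conjugate, so we
may assume that $g$ is invariant under the compact torus. Write the polytope of
$L$ as
$$\Pi=\{\ell_i\geq0\text{ for all }i\},\qquad
\ell_i(\alpha)=\langle u_i,\alpha\rangle+\lambda_i,$$
where the $u_i$ are the primitive inner normals of the facets. Choose any
vertex. We may assume that it is the origin and that the edges through it are
directed along $e_1,\dots,e_n$. Let $z$ be the coordinates of the corresponding
chart $\C^n$ and put $x_k=|z_k|^2$. The monomials are mutually orthogonal, so
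$$\psi_0=\frac1{p(x)},\qquad p(x)=\sum_{\alpha\in\Pi\cap\Z^n}p_\alpha x^\alpha,
\qquad p_\alpha>0,\quad p_0=1 .$$
Let $[0,be_1]$ be the first edge, and put $q(t)=p(t,0,\dots,0)$ and
$\nu_i=\langle u_i,e_1\rangle$. Rescale $z_1$ so that $q'(0)=b$. If $\zeta_i$
are local equations of the invariant divisors, then up to positive smooth
factors
\begin{equation}\label{orders}
x_1=\prod|\zeta_i|^{2\nu_i},\qquad \psi_0=\prod|\zeta_i|^{2\lambda_i}.
\end{equation}

For Einstein metrics the conclusion of the next lemma is obtained in \cite{ds}
by a different method.

\begin{lemma}\label{edge}
We have $q(t)=(1+t)^b$, and for all integers $0\leq k\leq d$
\begin{equation}\label{mom}
\int_Mx_1^k\,p^{-d/b}\,d\mu=\binom dk^{-1}\frac1{P(d/b)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $I_k(s)=\int x_1^kp^{-s}d\mu$. By (\ref{orders}) this converges exactly for
$$\operatorname{Re}s>s_k=\max_{\lambda_i>0}\frac{-k\nu_i-1}{\lambda_i},$$
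and $I_k(s)\to\infty$ as $s$ decreases to $s_k$. The coefficient $c_k(s)$ of
$t^k$ in $q(t)^s$ is a polynomial in $s$. For every large integer $m$, the
reproducing kernel of $H^0(L^m)$ is $P(m)\rho^m$ by Theorem \ref{main1}.
Looking at the monomial $z_1^k$ we get, for $s=m$,
\begin{equation}\label{PcI}
P(s)\,c_k(s)\,I_k(s)=1 .
\end{equation}
The left side has polynomial growth in a right half-plane. By Carlson's theorem
(\ref{PcI}) holds for all $s>s_k$. Hence $P(s_k)c_k(s_k)=0$.

Now $c_1(s)=bs$ and $P>0$ on $[0,\infty)$, so $s_1\leq0$. This means that
$\nu_i\geq-1$ for all $i$. If $\nu_i=-1$ then $\lambda_i\geq b$, because
$be_1\in\Pi$, and equality holds for the facet which cuts the edge at $be_1$.
Therefore $s_k=(k-1)/b$ for $k\geq1$, and $c_k((k-1)/b)=0$.

If $q=\sum q_kt^k$, then $c_k(s)-sq_k$ depends only on $s,q_1,\dots,q_{k-1}$.
So these equations determine $q_2,q_3,\dots$ from $q_1=b$. They are satisfied
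by $(1+t)^b$, for which $c_k(s)=\binom{bs}{k}$. Thus $q=(1+t)^b$, and
(\ref{mom}) is (\ref{PcI}) at $s=d/b$.
\end{proof}

\begin{lemma}\label{root}
The vector field $\del/\del z_1$ extends holomorphically to $M$.
\end{lemma}

\begin{proof}
On the open orbit put $\theta=x_1/(1+x_1)$ and $Y=(1+x_1)p^{-1/b}$. Both take
values in $(0,1]$, since $p\geq q(x_1)$. The integrand of (\ref{mom}) is
$(\theta Y)^k((1-\theta)Y)^{d-k}$. Multiplying by $\binom dk$ and summing over
$k$ gives $\int Y^dd\mu=(d+1)/P(d/b)$. So (\ref{mom}) can be written
$$\int_M(\theta Y)^k\bigl((1-\theta)Y\bigr)^{d-k}d\mu
=\int_0^1t^k(1-t)^{d-k}dt\cdot\int_MY^dd\mu .$$
A compactly supported measure on $\R^2$ is determined by its moments. Hence,
with respect to $\mu$, the variable $\theta$ is uniformly distributed on
$[0,1]$ and independent of $Y$.

Fix $\e>0$ such that $Y^{-\e}$ is integrable. This is possible because
$Y\geq\psi_0^{1/b}$. By independence, $x_1^\kappa Y^{-\e}$ is integrable for
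every $\kappa\in(-1,1)$. At a general point of the $i$-th divisor $Y$ is
comparable to $|\zeta_i|^{2\gamma_i}$, where
$$\gamma_i=\frac{\lambda_i}b+\min(0,\nu_i)
=\frac1b\min\bigl(\ell_i(0),\ell_i(be_1)\bigr)\geq0 .$$
So $\kappa\nu_i-\e\gamma_i>-1$ for all these $\kappa$, and thus
$|\nu_i|+\e\gamma_i\leq1$.

In particular, if $\nu_i>0$ then $\gamma_i=0$, so $\lambda_i=0$ and the $i$-th
divisor is the closure of $\{z_1=0\}$. This is therefore the only zero divisor
of the rational function $z_1$ on $M$. It is then the only possible pole of
$\del/\del z_1=z_1^{-1}(z_1\del/\del z_1)$, and it is not a pole, as the field
is regular on $\C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Lemma \ref{root} applies to every edge at every vertex. So every fixed point of
the torus has an open $\Aut^0(M)$-orbit. A closed orbit contains such a point,
hence $M$ is homogeneous, and so is $g$ by (\ref{hom}). In particular every
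effective divisor on $M$ is nef, and a projective toric manifold with this
property is a product of projective spaces \cite{fs}. Conversely, every
polarization of such a product contains a product of multiples of
Fubini--Study metrics. All its distortion functions are constant by
homogeneity.
\end{proof}

\section{The two-dimensional case}\label{sec6}

Let $n=2$ and let $\sum_{i=1}^bm_iY_i$ be the divisor of $\rho$ on
$M\times\bar M$, with $Y_i$ prime. Let $C_{i,y}$ be the divisor cut by $Y_i$ on
$M\times\{\bar y\}$ and let $H_i$ be its class. Since $Y_i$ misses the
diagonal, we have $y\notin C_{i,y}$, so $H_i$ is base point free. For the same
reason $\OO(Y_i)$ is topologically trivial on the diagonal, so
$\OO(Y_i)=H_i\boxtimes\bar H_i$.

As $U_y$ is contractible, Lefschetz duality shows that $H_1(D_y,\Z)=0$ and that
the components of $D_y$ form a basis of $H_2(M,\Z)$. For general $y$ the
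$C_{i,y}$ are reduced and have no common components. The components of
$C_{i,y}$ are permuted transitively by monodromy, so they are homologous, and
hence there is only one. Thus $H_1,\dots,H_b$ is a basis of $H^2(M,\Z)$, and
$L=\sum m_iH_i$.

Call $Y_i$ {\em nondegenerate} if, for a local equation $q$, the Levi
determinant
$$\det\begin{pmatrix}0&\del_wq\\ \del_zq&\del_z\del_wq\end{pmatrix}$$
does not vanish identically on $Y_i$.

\begin{lemma}\label{levi}
$Y_i$ is nondegenerate if and only if $H_i^2>0$.
\end{lemma}

\begin{proof}
If $H_i^2=0$, then $Y_i$ is pulled back from a product of two curves and the
determinant vanishes. Conversely, suppose that it vanishes on $Y_i$. Then for
general $z$ the direction of $\del_zq$ is constant along the irreducible curve
$\{w\mid(z,w)\in Y_i\}$. So the general curves $C_{i,y}$ are invariant under one
holomorphic foliation of $M$, with finitely many singular points. They avoid
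these points, since no point lies on all the $C_{i,y}$. Hence two general ones
are disjoint and $H_i^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Suppose first that some $Y_i$ is nondegenerate. We rescale at a general point
of $Y_i$, as one does at a strictly pseudoconvex boundary point. In coordinates
centred there, with $z_1=q(z,0)$ and $w_1=q(0,w)$, we can arrange that
$$q=z_1+w_1+z_2w_2+(\text{terms of weight}\geq3),$$
where $z_1,w_1$ have weight $2$ and $z_2,w_2$ have weight $1$. Under the
weighted dilations, constant multiples of $\rho$ converge to
$(z_1+w_1+z_2w_2)^{m_i}$. This is the kernel of $(\C P^2,m_ig_{FS})$ in
suitable affine charts of the two factors.

The TYZ coefficients $a_1,a_2$ are curvature invariants. So they extend to
$\{J\neq0\}$ as universal rational expressions in the derivatives of
$\log\rho$, unchanged by separate changes of the coordinates $z$ and $w$. They
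are constant, hence they have the same values as for $(\C P^2,m_ig_{FS})$.
Since $P(m)$ is proportional to $m^2+a_1m+a_2$ and $P(0)=1$, we get
$P(m)=\frac12(m_im+1)(m_im+2)$. Therefore
$$m_i^2=L^2=\sum_jm_jL\cdot H_j\geq m_iL\cdot H_i\geq m_i^2H_i^2\geq m_i^2 .$$
As $L\cdot H_j>0$ for all $j$, this forces $b=1$. So the rational surface $M$
is $\C P^2$.

Suppose now that $H_i^2=0$ for all $i$. Then $H_i$ is the class of the fibres
of a fibration $\pi_i:M\to\C P^1$, and $Y_i$ is the pull-back of an irreducible
curve of bidegree $(1,1)$. So $C_{i,y}$ is the fibre over the image of
$\pi_i(y)$ under an antiholomorphic automorphism of $\C P^1$. For $i\neq j$ the
map $(\pi_i,\pi_j)$ has degree $H_i\cdot H_j$, which is positive by the Hodge
index theorem. Hence for a suitable $y$ the irreducible curves $C_{i,y}$ and
$C_{j,y}$ meet in $H_i\cdot H_j$ distinct points. From $H_1(D_y,\Z)=0$ we get
$H_i\cdot H_j=1$. The intersection matrix thus has determinant $\pm(b-1)$, and
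it is unimodular, so $b=2$. Then $(\pi_1,\pi_2)$ is a birational morphism onto
$\C P^1\times\C P^1$, and it is an isomorphism because $b_2(M)=2$.

In both cases $g$ is homogeneous by (\ref{hom}).
\end{proof}

\begin{remar}\label{last}\rm
For any polarization, Section \ref{sec4} shows that $T_M$ is nef as soon as $J$
has no zeros on $X$. Two things thus separate our results from the full
Conjecture. The first is the nonvanishing of $J$ when $g$ is not Einstein. The
second is the Campana--Peternell conjecture, which is needed only for rational
manifolds with big tangent bundle. The first cannot follow from a purely local
argument. Indeed the Simanca metric on the blow-up of $\C^2$, with potential
$|z|^2+\log|z|^2$, admits a regular quantization \cite{cal}, and its Jacobian
$J=1+(z_1w_1+z_2w_2)^{-1}$ does have zeros.
\end{remar}

\end{document}
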